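\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Star factorizations by a dimension count]{A dimension count for the star factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bul}{\bullet}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\SYT}{\mathrm{SYT}}

\begin{document}

\parskip = 2pt

\begin{abstract}
Jackson and Sloss expressed the number of factorizations of a permutation in $\frS_n$ into $r$ star transpositions as a sum of generalized characters weighted by powers of contents. Their proof rests on Young's semi-normal units and the eigenvalue theorem of Jucys and Murphy, and the usual alternative rests on the branching rule. We give a proof, less than a page long, which uses none of these. It starts from the definition of the irreducible representations by Young symmetrizers, and consists of two short identities and a count of the dimension of the centralizer of $\frS_{n-1}$ in $\bbC[\frS_n]$. The branching rule and the connection coefficients of the centralizer are obtained as consequences.
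\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A factorization problem in $\frS_n$ which gives a special role to the symbol $n$ is invariant under conjugation by the stabilizer $\frS_{n-1}$ of $n$, but usually not by the whole group. Its natural setting is therefore the algebra
\[
Z_1(n) := \{G\in\bbC[\frS_n] : \sigma G = G\sigma \text{ for all } \sigma\in\frS_{n-1}\}, \qquad n\geq 2.
\]
Jackson and Sloss \cite{JS} call such problems \textit{near-central}, and we keep their notation.

A \textit{marked partition} of $n$ is a pair $(\la,i)$ in which $\la\vdash n$ and $i$ is a part of $\la$, written $i\in\la$. Equal parts are not distinguished. Let $\cC_{\la,i}$ be the set of permutations of cycle type $\la$ whose cycle through $n$ has length $i$, and let $K_{\la,i}$ be their sum. Conjugating by an element of $\frS_{n-1}$ relabels the symbols other than $n$ in the cycle notation, so the sets $\cC_{\la,i}$ are the orbits of this action. The elements $K_{\la,i}$ thus form a basis of $Z_1(n)$, and
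\begin{equation}
\label{eqn:dimension}
\dim Z_1(n) = \text{the number of marked partitions of } n.
\end{equation}

\subsection{The star factorization problem and its earlier solutions}
The transpositions $(1,n),\ldots,(n-1,n)$ are called \textit{star transpositions}. Their sum is the \textit{Jucys-Murphy element} $J_n = K_{(2,1^{n-2}),2}\in Z_1(n)$.

\begin{prob}[Star Factorization Problem]
Given $\pi\in\cC_{\la,i}$ and $r\geq 1$, count the $r$-tuples of star transpositions whose product is $\pi$.
\end{prob}

The required number is the coefficient of $\pi$ in $J_n^r$. The main enumerative theorem of \cite{JS}, Theorem 4.1 there, states that it equals
\begin{equation}
\label{eqn:main}
\sum_{\mu\vdash n,\ j\in\mu} \frac{d_\mu}{n!}\,\gamma^{\mu,j}_{\la,i}\,c_{\mu,j}^r,
\end{equation}
where $d_\mu$ is a character degree, $c_{\mu,j}$ is the content of a corner cell of $\mu$, and $\gamma^{\mu,j}_{\la,i}$ is a generalized character in the sense of Strahov \cite{Strahov}. The purpose of the present paper is to give a simpler proof of this theorem. For the related problem in which the factors must generate a transitive group, see Goulden and Jackson \cite{GJ} and F\'eray \cite{Feray}.

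\subsubsection{Semi-normal units}
The proof in \cite{JS} assumes the theory of Young's semi-normal units $e_T$, including the theorem of Jucys \cite{Jucys} and Murphy \cite{Murphy} that $e_T$ is an eigenvector of $J_n$ whose eigenvalue is a content. Most of the difficulty of (\ref{eqn:main}) lies in these results. Okounkov and Vershik \cite{OV} reach them from the commutativity of $Z_1(n)$, through an inductive analysis of the joint spectrum of $J_2,\ldots,J_n$.

\subsubsection{The branching rule}
The shortest earlier route known to us writes $J_n$ as the difference of the sums of all transpositions in $\frS_n$ and in $\frS_{n-1}$, and evaluates both by Frobenius' formula for a character at a transposition. The resulting spectrum is given by Flatto, Odlyzko and Wales \cite[Theorem 3.7]{FOW}, and a general form of the argument is in \cite[Section 3]{DLS}. This route needs the branching rule, in order to know which pairs of irreducible representations occur together. That rule has a substantial proof of its own, for example through the Garnir relations and the standard basis theorem \cite[Sections 7--9]{James}.

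\subsubsection{Young symmetrizers}
The work closest to ours is that of Scarabotti \cite{Scarabotti}. He compares the Young symmetrizer of a tableau with that of the tableau with a corner removed, and so proves Brender's formula \cite{Brender} for a generalized character as an average of symmetrizers. From this he computes, among other things, its value at a star transposition. The branching rule and the theory of Gel'fand pairs are assumed in his argument.

\subsection{Counting in place of branching}
Marked partitions index two things: the sets $\cC_{\la,i}$, and the ways of removing a corner from a diagram with $n$ cells. Each removal gives an idempotent $\Ga^{\mu,j}\in Z_1(n)$. We place this idempotent \textit{between} the row sum $P_T$ and the signed column sum $N_T$ of a tableau. This shows at once that the idempotents are linearly independent, so by (\ref{eqn:dimension}) they are a basis. Placing $J_n$ in the same position gives its coordinates in that basis, and (\ref{eqn:main}) follows.

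There is no induction on $n$, and no character value or degree is computed. The only fact assumed about the representations of $\frS_n$ in particular is their construction, which is needed to give (\ref{eqn:main}) a meaning.

The ingredients are old. The coset factorization and the cancellation in Lemma \ref{lem:sandwich} are classical devices in the theory of Young symmetrizers. The count (\ref{eqn:dimension}) is also used in \cite{JS} to show that the $\Ga^{\mu,j}$ span $Z_1(n)$, after their independence has been drawn from the semi-normal theory. What we have not found elsewhere is the direct proof of independence, which lets the count replace both that theory and the branching rule. The formulae proved below are all known.

\subsection{Organization of the paper}
Section \ref{sec:definitions} fixes notation and states what is assumed. Section \ref{sec:basis} establishes the basis of idempotents, and Section \ref{sec:connection} deduces the branching rule and the connection coefficients of $Z_1(n)$. Section \ref{sec:star} proves (\ref{eqn:main}) and two summed forms of it. The proof of (\ref{eqn:main}) consists of Lemma \ref{lem:sandwich}, Theorem \ref{thm:basis} and Theorem \ref{thm:main} alone. Appendix \ref{sec:appendix} checks that Strahov's definition of generalized characters, which we use, agrees with the one in \cite{JS}.

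\section{Notation and standard facts}
\label{sec:definitions}

The coefficient of $\pi$ in $G\in\bbC[\frS_n]$ is written $[\pi]G$, and $1$ is the identity permutation. Diagrams are drawn with the longest row at the top. For a marked partition $(\mu,j)$, let $h$ be the number of parts of $\mu$ that are at least $j$. The cell in row $h$ and column $j$ is a corner of $\mu$, that is, the last cell of both its row and its column. Its \textit{content} is
\[
c_{\mu,j} := j-h,
\]
and its removal leaves a partition $j_-(\mu)$ of $n-1$. For fixed $\mu$, different values of $j$ give different partitions $j_-(\mu)$. Let $\SYT_{\mu,j}$ be the non-empty set of standard Young tableaux of shape $\mu$ with $n$ in this corner. Removing $n$ from $T\in\SYT_{\mu,j}$ leaves a tableau $T^\bul$ of shape $j_-(\mu)$.

Let $R_T$ and $C_T$ be the groups of permutations preserving each row and each column of $T$, respectively, and put
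\[
P_T := \sum_{p\in R_T} p, \qquad N_T := \sum_{q\in C_T} \mathrm{sgn}(q)\,q.
\]
The product $P_TN_T$ is the \textit{Young symmetrizer} of $T$. It is non-zero, because $R_T\cap C_T=\{1\}$ gives $[1]P_TN_T=1$.

We assume basic character theory and the following two statements. The first defines the labelling of the irreducible representations \cite[Theorem 4.3]{FH}. The second is a fact about every finite group \cite[Section 2.4 and Proposition 3.29]{FH}.

\begin{lemma}
\label{lem:background}
Let $n\geq 1$.
\begin{enumerate}
\item
Up to isomorphism, the left ideal $V^\mu := \bbC[\frS_n]P_TN_T$ depends only on the shape $\mu$ of $T$. The modules $V^\mu$, for $\mu\vdash n$, are the irreducible $\frS_n$-modules, each listed once.
\item
The natural map $\bbC[\frS_n]\to\bigoplus_{\mu\vdash n}\mathrm{End}(V^\mu)$ is an isomorphism of algebras. If $V^\mu$ has character $\chi^\mu$ and dimension $d_\mu$, then
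\[
X^\mu := \frac{d_\mu}{n!}\sum_{\pi\in\frS_n}\chi^\mu(\pi^{-1})\,\pi
\]
acts as the identity on $V^\mu$ and as zero on $V^\rho$ for $\rho\neq\mu$.
\end{enumerate}
\end{lemma}

In particular the $X^\mu$ are orthogonal central idempotents, and if $T$ has shape $\mu$ then
\begin{equation}
\label{eqn:label}
X^\rho P_TN_T = \delta_{\rho,\mu}\,P_TN_T.
\end{equation}
For $\nu\vdash n-1$, we view $X^\nu\in\bbC[\frS_{n-1}]$ as an element of $\bbC[\frS_n]$.

\begin{defn}[Strahov \cite{Strahov}]
\label{defn:gamma}
Let $(\mu,j)$ and $(\la,i)$ be marked partitions of $n$, and let $\pi\in\cC_{\la,i}$. The \textit{generalized character} indexed by $(\mu,j)$ takes at $\pi$ the value
\[
\gamma^{\mu,j}_{\la,i} := \frac{d_{j_-(\mu)}}{(n-1)!}\sum_{\sigma\in\frS_{n-1}}\chi^\mu(\pi\sigma^{-1})\,\chi^{j_-(\mu)}(\sigma).
\]
\end{defn}

Put
\[
\Ga^{\mu,j} := X^\mu X^{j_-(\mu)}.
\]
Both factors commute with $\frS_{n-1}$ and the first is central, so the $\Ga^{\mu,j}$ are pairwise orthogonal idempotents in $Z_1(n)$. Since a permutation is conjugate to its inverse, multiplying out the two factors gives
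\begin{equation}
\label{eqn:coefficient}
[\pi]\Ga^{\mu,j} = \frac{d_\mu}{n!}\,\gamma^{\mu,j}_{\la,i} \qquad (\pi\in\cC_{\la,i}).
\end{equation}
This also shows that Definition \ref{defn:gamma} does not depend on the choice of $\pi$.

\section{Algebraic structure of the centralizer}

\subsection{A basis of idempotents for $Z_1(n)$}
\label{sec:basis}

All of the computation is contained in the following lemma.

\begin{lemma}
\label{lem:sandwich}
Let $(\mu,j)$ and $(\rho,\ell)$ be marked partitions of $n$, and let $T\in\SYT_{\mu,j}$. Then
\begin{enumerate}
\item $P_T\,\Ga^{\rho,\ell}\,N_T = \delta_{\rho,\mu}\,\delta_{\ell,j}\,P_TN_T$;
\item $P_T\,J_n\,N_T = c_{\mu,j}\,P_TN_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S=T^\bul$. Since $R_S\leq R_T$ and $C_S\leq C_T$, we have
\begin{equation}
\label{eqn:cosets}
P_T = uP_S, \qquad N_T = N_Sv,
\end{equation}
where $u$ is a sum of left coset representatives and $v$ is a signed sum of right coset representatives. For $\nu\vdash n-1$, the element $X^\nu$ commutes with $P_S$, so (\ref{eqn:label}) applied to $S$ gives
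\[
P_TX^\nu N_T = u\,X^\nu P_SN_S\,v = \delta_{\nu,j_-(\mu)}\,P_TN_T.
\]
Take $\nu=\ell_-(\rho)$, multiply by the central element $X^\rho$, and apply (\ref{eqn:label}) to $T$.

(2) Consider the term $P_T(k,n)N_T$ for each $k<n$. It equals $P_TN_T$ for the $j-1$ symbols $k$ in the row of $n$, and it equals $-P_TN_T$ for the $h-1$ symbols $k$ in the column of $n$. These terms sum to $(j-h)P_TN_T$.

For any other $k$, write $\{k,n\}=\{x,y\}$ with $x$ in a higher row than $y$. The column of $y$ meets the row of $x$, in a cell containing a third symbol $z$. Then $(x,z)\in R_T$ and $(y,z)\in C_T$, while
\[
(x,y) = (x,z)(x,y)(y,z).
\]
Hence $P_T(x,y)N_T=-P_T(x,y)N_T$, and the term is zero.
\end{proof}

Part (1) and the dimension count now give a basis, together with a rule for finding coordinates in it.

\begin{thm}
\label{thm:basis}
The elements $\Ga^{\mu,j}$ form a basis of $Z_1(n)$. If $G\in Z_1(n)$ and $T\in\SYT_{\mu,j}$, then the coefficient of $\Ga^{\mu,j}$ in $G$ is the unique scalar $a$ such that $P_TGN_T=aP_TN_T$.
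\end{thm}

\begin{proof}
If $G=\sum_{\rho,\ell}a_{\rho,\ell}\Ga^{\rho,\ell}$, then $P_TGN_T=a_{\mu,j}P_TN_T$ by part (1) of Lemma \ref{lem:sandwich}. Since $P_TN_T\neq 0$, this determines $a_{\mu,j}$ from $G$. The $\Ga^{\mu,j}$ are therefore linearly independent, and by (\ref{eqn:dimension}) they span $Z_1(n)$.
\end{proof}

Taking $G=1$, and then multiplying by $X^\mu$, gives
\begin{equation}
\label{eqn:unity}
1=\sum_{\mu\vdash n,\ j\in\mu}\Ga^{\mu,j}, \qquad X^\mu=\sum_{j\in\mu}\Ga^{\mu,j}.
\end{equation}

\subsection{Branching and connection coefficients}
\label{sec:connection}

This subsection is not needed for Theorem \ref{thm:main}. It shows that the general product formula of \cite{JS} also follows from Theorem \ref{thm:basis}. By (\ref{eqn:unity}), $V^\mu$ is the direct sum of the $\frS_{n-1}$-modules $\Ga^{\mu,j}V^\mu$, so the next lemma contains the branching rule.

\begin{lemma}
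\label{lem:branching}
The $\frS_{n-1}$-module $\Ga^{\mu,j}V^\mu$ is isomorphic to $V^{j_-(\mu)}$, and
\[
[1]\Ga^{\mu,j} = \frac{d_\mu\,d_{j_-(\mu)}}{n!}.
\]
\end{lemma}

\begin{proof}
Let $\nu=j_-(\mu)$. The module $W=\Ga^{\mu,j}V^\mu=X^\nu V^\mu$ is a direct sum of copies of $V^\nu$. It is non-zero, because $\Ga^{\mu,j}$ is non-zero and annihilates $V^\rho$ for $\rho\neq\mu$. By part (2) of Lemma \ref{lem:background}, some $G\in\bbC[\frS_n]$ acts on $V^\mu$ as an $\frS_{n-1}$-equivariant projection onto one of these copies, and as zero on every other $V^\rho$. This $G$ lies in $Z_1(n)$, so by Theorem \ref{thm:basis} it acts on $W$ as a scalar. The chosen copy is therefore all of $W$.

The definition of $X^\mu$ gives
\begin{equation}
\label{eqn:trace}
[1]X^\mu H=\frac{d_\mu}{n!}\,\chi^\mu(H) \qquad (H\in\bbC[\frS_n]),
\end{equation}
and $\chi^\mu(X^\nu)=\dim W=d_\nu$.
\end{proof}

The following is Theorem 3.8 of \cite{JS}. The case $r=2$ is their Theorem 3.7, on connection coefficients.

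\begin{thm}
Let $(\la^{(1)},i_1),\ldots,(\la^{(r)},i_r)$ and $(\mu,j)$ be marked partitions of $n$, and let $\pi\in\cC_{\mu,j}$. Then
\[
[\pi]\prod_{k=1}^r K_{\la^{(k)},i_k}
= \frac{1}{n!}\sum_{\rho\vdash n,\ \ell\in\rho}\frac{d_\rho\,\gamma^{\rho,\ell}_{\mu,j}}{d_{\ell_-(\rho)}^{\,r}}\prod_{k=1}^r|\cC_{\la^{(k)},i_k}|\,\gamma^{\rho,\ell}_{\la^{(k)},i_k}.
\]
\end{thm}

\begin{proof}
Let $a$ be the coefficient of $\Ga^{\rho,\ell}$ in $K_{\la,i}$, so that $K_{\la,i}\Ga^{\rho,\ell}=a\Ga^{\rho,\ell}$. Compare the coefficients of the identity. As $\cC_{\la,i}$ is closed under inversion, (\ref{eqn:coefficient}) and Lemma \ref{lem:branching} give $|\cC_{\la,i}|\,\gamma^{\rho,\ell}_{\la,i}=a\,d_{\ell_-(\rho)}$. Expand each factor accordingly, multiply using the orthogonality of the idempotents, and apply (\ref{eqn:coefficient}).
\end{proof}

\section{Solution of the Star Factorization Problem}
\label{sec:star}

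It remains to combine Theorem \ref{thm:basis} with the second part of Lemma \ref{lem:sandwich}.

\begin{thm}[{Jackson and Sloss \cite[Theorem 4.1]{JS}}]
\label{thm:main}
Let $(\la,i)$ be a marked partition of $n$, let $\pi\in\cC_{\la,i}$, and let $r\geq 1$. The number of $r$-tuples of star transpositions with product $\pi$ is
\[
[\pi]J_n^r=\sum_{\mu\vdash n,\ j\in\mu}\frac{d_\mu}{n!}\,\gamma^{\mu,j}_{\la,i}\,c_{\mu,j}^r.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:basis} and part (2) of Lemma \ref{lem:sandwich}, $J_n=\sum_{\mu,j}c_{\mu,j}\Ga^{\mu,j}$. The $\Ga^{\mu,j}$ are orthogonal idempotents, so
\begin{equation}
\label{eqn:power}
J_n^r=\sum_{\mu\vdash n,\ j\in\mu}c_{\mu,j}^r\,\Ga^{\mu,j}.
\end{equation}
Take the coefficient of $\pi$, using (\ref{eqn:coefficient}).
\end{proof}

By (\ref{eqn:unity}), the theorem holds for $r=0$ as well, with $0^0=1$.

The two remaining theorems of \cite{JS}, numbered 4.3 and 4.4 there, follow from (\ref{eqn:power}) and Lemma \ref{lem:branching}. Let $\cC_\la$ be the conjugacy class of cycle type $\la$, let $K_\la$ be its sum, and let $\chi^\mu_\la$ be the value of $\chi^\mu$ on it.

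\begin{cor}
The number of $r$-tuples of star transpositions whose product lies in $\cC_\la$ is
\[
\frac{|\cC_\la|}{n!}\sum_{\mu\vdash n,\ j\in\mu}d_{j_-(\mu)}\,c_{\mu,j}^r\,\chi^\mu_\la.
\]
\end{cor}

\begin{proof}
The number is $[1]K_\la J_n^r$. The central element $K_\la$ acts on $V^\mu$ as the scalar $|\cC_\la|\chi^\mu_\la/d_\mu$, and so multiplies $\Ga^{\mu,j}$ by this scalar. Now apply (\ref{eqn:power}) and Lemma \ref{lem:branching}.
\end{proof}

Let $c_\mu(t):=\prod(t+b-a)$ be the \textit{content polynomial}, the product being over the cells of $\mu$, where $a$ is the row and $b$ the column of the cell.

\begin{cor}
The number of $r$-tuples of star transpositions whose product has $k$ cycles is
\[
[t^k]\sum_{\mu\vdash n,\ j\in\mu}\frac{d_\mu\,d_{j_-(\mu)}}{n!}\,c_{\mu,j}^r\,c_\mu(t).
\]
\end{cor}

\begin{proof}
Let $\Omega_n=\sum_{\pi\in\frS_n}t^{m(\pi)}\pi$, where $m(\pi)$ is the number of cycles of $\pi$. The required number is $[t^k][1]\Omega_nJ_n^r$. A permutation of $\{1,\ldots,n\}$ arises uniquely from one of $\{1,\ldots,n-1\}$ by adding $n$ as a fixed point or by inserting it into a cycle. This gives Jucys' identity $\Omega_n=(t+J_n)\Omega_{n-1}$ \cite{Jucys}.

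We claim that $\Omega_nX^\mu=c_\mu(t)X^\mu$, which is clear for $n=1$. If it holds for $n-1$, then
\[
\Omega_n\Ga^{\mu,j}=(t+c_{\mu,j})\,c_{j_-(\mu)}(t)\,\Ga^{\mu,j}=c_\mu(t)\,\Ga^{\mu,j},
\]
and summing over $j$ proves it for $n$, by (\ref{eqn:unity}). The displayed equation, (\ref{eqn:power}) and Lemma \ref{lem:branching} give the result.
\end{proof}

\appendix

\section{Agreement with the Definition by Semi-normal Units}
\label{sec:appendix}

In \cite{JS}, the generalized characters are introduced by (\ref{eqn:coefficient}), with $\sum_{T\in\SYT_{\mu,j}}e_T$ in place of $\Ga^{\mu,j}$, and are then identified with Strahov's. We verify the identification here, so that Theorem \ref{thm:main} is proved under either definition without appeal to that paper.

For the tableau with one cell, put $E_T=e_T=1$. For a standard tableau $T$ of shape $\mu\vdash n$ with $n\geq 2$, put
\[
E_T:=X^\mu E_{T^\bul}, \qquad e_T:=\frac{d_\mu}{n!}\,e_{T^\bul}P_TN_T\,e_{T^\bul}.
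\]
Each recursion is used in the literature to define the semi-normal units. The second is Thrall's \cite{Thrall}, and the two are known to agree (see \cite{DLS}).

\begin{lemma}
We have $\sum_{T\in\SYT_{\mu,j}}E_T=\Ga^{\mu,j}$, and $e_T=E_T$ for every standard tableau $T$.
\end{lemma}

\begin{proof}
Suppose that, for each $\nu\vdash n-1$, the $E_S$ with $S$ of shape $\nu$ sum to $X^\nu$. Then $\sum_{T\in\SYT_{\mu,j}}E_T=X^\mu X^{j_-(\mu)}=\Ga^{\mu,j}$, and by (\ref{eqn:unity}) the $E_T$ with $T$ of shape $\mu$ sum to $X^\mu$. The first assertion follows by induction.

For the second, let $T\in\SYT_{\mu,j}$ and $S=T^\bul$. The element $E_T$ is a product of commuting idempotents, and annihilates $V^\rho$ for $\rho\neq\mu$. By Lemma \ref{lem:branching}, the space $E_TV^\mu=E_S\Ga^{\mu,j}V^\mu$ has the same dimension as $E_SV^{j_-(\mu)}$, which by induction is one. Thus $E_T$ is a projection of rank one, and
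\[
E_TP_TN_TE_T=\beta E_T
\]
for some scalar $\beta$. Next, (\ref{eqn:cosets}), (\ref{eqn:label}) and induction give
\[
P_TE_TN_T=X^\mu u\,P_SE_SN_S\,v=X^\mu P_TN_T=P_TN_T.
\]
The linear anti-automorphism $\pi\mapsto\pi^{-1}$ fixes $P_T$, $N_T$ and $E_T$, so also $N_TE_TP_T=N_TP_T$. Since $[1]GH=[1]HG$, it follows from (\ref{eqn:trace}) that
\[
\beta\,\frac{d_\mu}{n!}=[1]E_TP_TN_TE_T=[1]N_TE_TP_T=[1]N_TP_T=1.
\]
Finally $e_S=E_S$ by induction, so (\ref{eqn:label}) gives $e_T=\frac{d_\mu}{n!}E_TP_TN_TE_T=E_T$.
\end{proof}

\end{document}
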